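\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Ha}{\mathcal{H}_a}
\newcommand{\Da}{\mathcal{D}_a}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\yobs}{y^{\mathrm{obs}}}

\title{Density Matrix Reconstructions for Free Electrons:\\
Optimal Rates and the Role of Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Ropers, and Hohage \cite{SRH} proved stability estimates for the reconstruction of free-electron density matrices under three conditions on their off-diagonal entries. They conjectured that these estimates are of optimal order for Hermitian matrices and asked whether positive semidefiniteness improves them. We determine the exact order of stability for every nonincreasing bound $a_k$ on the $\ell^1$-norm of the $k$-th diagonal, both with and without semidefiniteness, and show that Tikhonov regularization attains it. The conjecture holds for polynomial decay. It fails for $a_k=e^{-\beta k}$, where the optimal rate at noise level $e^{-L}$ is $L^{3/8}e^{-\sqrt{2\beta L}}$ rather than $e^{-\sqrt{\beta L}}$. Semidefiniteness does not change the order if $\sum a_k/\sqrt k<\infty$, but it can for slower decay: uniform stability holds for density matrices if and only if $\sqrt k\,a_k\to0$, and for Hermitian matrices if and only if $\sum a_k^2<\infty$.
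\end{abstract}

\noindent{\footnotesize Keywords: quantum state tomography, SQUIRRELS, modulus of continuity, optimal convergence rates, Tikhonov regularization, Sidon sets}

\section{Introduction}
Quantum state tomography recovers a density matrix, that is, a positive semidefinite operator of trace $1$, from the statistics of a family of measurements. For free electrons it was first carried out by Priebe et al.\ \cite{Priebe}, with a method called SQUIRRELS. The electrons exchange photons with a laser field of adjustable phase $\theta$, and their energy spectrum is recorded as a function of $\theta$. The interaction acts on the state space $\ell^2(\Z)$ by the unitary matrix
\[
U(\theta)_{k,l}=e^{\iu(k-l)\theta}J_{k-l}(2g),
\]
where $J_k$ is the Bessel function of the first kind and $g>0$ is the modulus of the coupling constant. One therefore has to invert the operator
\begin{equation}\label{eq:T}
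T:\X\to\Y,\qquad (T\rho)(l,\theta)=\bigl(U(\theta)\rho U(\theta)^*\bigr)_{l,l},
\end{equation}
with $\X=\ell^2(\Z\times\Z)$ and $\Y=L^2(\Z\times[-\pi,\pi])$.

The mathematical analysis of this problem is due to Shi, Ropers, and Hohage \cite{SRH}. They showed that $T$ is unitarily equivalent to an injective multiplication operator with unbounded inverse. They expressed a-priori information through the diagonal sums
\[
d_k(\rho):=\sum_{n\in\Z}|\rho_{n+k,n}|.
\]
For noise level $\delta$ and $L:=\log(1/\delta)$, their Theorems 2 and 3 state stability estimates and convergence rates of the orders
\begin{equation}\label{eq:old}
\delta^{\frac1{1+2k_0}},\qquad (L/\log L)^{-2\mu},\qquad e^{-\sqrt{\beta L}}
\end{equation}
if $d_k$ vanishes for $k>k_0$, is $O(k^{-1/2-2\mu})$, or is $O(e^{-\beta k})$, respectively. In \cite[Section 5]{SRH} they conjectured that these orders are optimal for Hermitian matrices, and they left open whether semidefiniteness leads to better rates. Since then, Jeng and Ropers \cite{JR} have developed further reconstruction algorithms, and Oberender and Hohage \cite{OH} have proved trace norm convergence of regularization by the quantum relative entropy. We are not aware of any improvement of \eqref{eq:old} or of matching lower bounds. The aim of this paper is to answer both questions, for arbitrary monotone decay conditions.

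The results are stated in Section \ref{sec:main}. In Section \ref{sec:lower} we use Sidon sets to construct pairs of density matrices with almost identical data, which give the lower bounds. Section \ref{sec:vsc} contains the upper bounds. Their main new ingredient is an inequality for the off-diagonal part of a density matrix (Proposition \ref{prop:key}).

\section{Main results}\label{sec:main}
An \emph{envelope} is a nonincreasing sequence $a=(a_k)_{k\ge1}$ of nonnegative numbers. We fix an envelope $a$ with $a_1>0$ and consider the convex sets
\begin{align*}
\Ha&:=\{\rho\in\X:\ \rho=\rho^*,\ d_0(\rho)\le1,\ d_k(\rho)\le a_k\text{ for all }k\ge1\},\\
\Da&:=\{\rho\in\Ha:\ \rho\ge0,\ \tr\rho=1\}.
\end{align*}
The best possible stability estimate on a set $\K\subset\X$ is given by the modulus of continuity
\[
\omega(\delta,\K):=\sup\{\|\rho-\rho'\|:\ \rho,\rho'\in\K,\ \|T\rho-T\rho'\|\le\delta\}.
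\]
Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $a$ and $g$, and $x\asymp y$ means $cy\le x\le Cy$.

For $\eps>0$, $k\ge 1$, and any envelope $b$ we set
\[
w_k(\eps):=\min(1,k\eps^{1/k}),\qquad
\kappa_b(\eps)^2:=\sum_{k\ge1}b_k^2w_k(\eps),\qquad
\|b\|_*:=\sum_{k\ge1}\frac{b_k}{\sqrt k}.
\]
Note that $\kappa_a$ is finite if and only if $a\in\ell^2$. The effect of semidefiniteness will be described by
\begin{equation}\label{eq:kplus}
\kappa_a^+(\eps):=\sup\{\kappa_b(\eps):\ b\text{ an envelope},\ b\le a,\ \|b\|_*\le1\}.
\end{equation}
Since $\sqrt k\,b_k\le\|b\|_*$, we have $\sum b_k^2\le\|b\|_*^2$ and hence $\kappa_a^+\le1$.

With $\K=\Da$ we associate the function $\kappa:=\kappa_a^+$. With $\K=\Ha$, where $a\in\ell^2$, we associate $\kappa:=\kappa_a$. There is one \emph{exceptional case}, which concerns tridiagonal matrices and a discrete set of couplings: if $a_2=0$ and $J_0(4g)J_1(4g)=0$, we take $\kappa:=\sqrt{w_2}$ for both sets. In all cases
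\begin{equation}\label{eq:growth}
0<\kappa(\eps)\le\kappa(s\eps)\le\sqrt s\,\kappa(\eps)\qquad\text{for }s\ge1,
\end{equation}
so $\eps\mapsto\eps\kappa(\eps)$ is an increasing bijection of $(0,\infty)$. We define the rate
\begin{equation}\label{eq:Phi}
\Phi(\delta,\K):=\kappa(\eps_\delta),\qquad\text{where }\eps_\delta\,\kappa(\eps_\delta)=\delta .
\end{equation}

\begin{theorem}[sharp stability]\label{th:stab}
Let $a$ be any envelope with $a_1>0$.
\begin{enumerate}
\item If $a\in\ell^2$, then $\omega(\delta,\Ha)\asymp\Phi(\delta,\Ha)$ for all $\delta>0$, and this tends to $0$ as $\delta\to0$. Otherwise $\omega(\delta,\Ha)=\infty$ for all $\delta>0$.
\item We have $\omega(\delta,\Da)\asymp\Phi(\delta,\Da)$ for all $\delta>0$. This tends to $0$ as $\delta\to0$ if and only if $\sqrt k\,a_k\to0$.
\item If $\|a\|_*<\infty$, then $\omega(\delta,\Da)\asymp\omega(\delta,\Ha)$.
\end{enumerate}
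\end{theorem}

Thus semidefiniteness has the same effect on the order of stability as the constraint $\|b\|_*\le1$ on the envelope.

Now let $\rho^\dagger$ be the true solution and $\|T\rho^\dagger-\yobs\|\le\delta$. We consider Tikhonov regularization
\begin{equation}\label{eq:tikh}
\widehat\rho_\alpha\in\operatorname*{argmin}_{\rho\in\mathcal C}\bigl[\|T\rho-\yobs\|^2+\alpha\|\rho\|^2\bigr]
\end{equation}
on any set $\mathcal C\subset\X$ containing $\rho^\dagger$. In \cite{Priebe,SRH}, $\mathcal C$ is the set of all density matrices. A minimizer is guaranteed to exist if $\mathcal C$ is closed and convex, for example if $\mathcal C=\{\rho\ge0:\tr\rho\le1\}$.

\begin{theorem}[optimal convergence rates]\label{th:tikh}
Let $\K=\Da$, or let $\K=\Ha$ with $a\in\ell^2$, and let $\rho^\dagger\in\K$. Suppose that $\widehat\rho_\alpha$ satisfies \eqref{eq:tikh}, where either $\alpha=\eps_\delta^2$, or $\alpha>0$ obeys the discrepancy principle $\delta\le\|T\widehat\rho_\alpha-\yobs\|\le\tau\delta$ with some $\tau>1$. Then
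\[
\|\widehat\rho_\alpha-\rho^\dagger\|\le C\,\Phi(\delta,\K),
\]
where $C$ also depends on $\tau$ in the second case. Conversely, every map $\Y\to\X$ has worst-case error at least $c\,\Phi(\delta,\K)$ on $\K$ at noise level $\delta$.
\end{theorem}

The discrepancy principle does not use $a$, so it is of optimal order on all these sets simultaneously. The rates can be evaluated explicitly.

\begin{theorem}[explicit rates]\label{th:rates}
Let $C_\rho,\mu,\beta,t>0$ and $L=\log(1/\delta)$. The following relations hold as $\delta\to0$. In parts 1--3, $\K$ may be either $\Da$ or $\Ha$.
\begin{enumerate}
\item If $a_k=1$ for $k\le k_0$ and $a_k=0$ for $k>k_0$, where $k_0\ge1$ is an integer, then $\omega(\delta,\K)\asymp\delta^{1/(1+2k_0)}$. The only exception is $k_0=1$ with $J_0(4g)J_1(4g)=0$, where $\omega(\delta,\K)\asymp\delta^{1/5}$.
\item If $a_k=C_\rho e^{-\beta k}$, then $\omega(\delta,\K)\asymp L^{3/8}e^{-\sqrt{2\beta L}}$.
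\item If $a_k=C_\rho k^{-1/2-2\mu}$, then $\omega(\delta,\K)\asymp(L/\log L)^{-2\mu}$.
\item If $a_k=C_\rho k^{-1/2}(1+\log k)^{-t}$, then
\[
\omega(\delta,\Da)\asymp
\begin{cases}(\log L)^{-t/2},&t\le1,\\ (\log L)^{1/2-t},&t>1,\end{cases}
\]
whereas $\omega(\delta,\Ha)=\infty$ for $t\le\frac12$ and $\omega(\delta,\Ha)\asymp(\log L)^{1/2-t}$ for $t>\frac12$.
\end{enumerate}
\end{theorem}

Density matrices satisfy $|\rho_{m,n}|^2\le\rho_{m,m}\rho_{n,n}$, hence $d_k(\rho)\le1$ and $\|\rho\|\le1$. In part 1 the set $\Da$ therefore consists of all density matrices of bandwidth at most $k_0$.

Outside the exceptional case, parts 1 and 3 confirm the conjecture of \cite{SRH}, even within the set of density matrices. In the exceptional case the exponent $1/3$ in \eqref{eq:old} has to be corrected, because the multiplier has a double zero. Part 2 disproves the conjecture for exponential decay, which \cite{SRH} regards as the most realistic condition. Part 4 shows that semidefiniteness can improve the rate, and can even give stability where there was none.

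\section{Instability}\label{sec:lower}
For $\rho\in\X$ and $k\in\Z$ let $f_k(\varphi):=\sum_n\rho_{n+k,n}e^{\iu n\varphi}$, $\varphi\in[-\pi,\pi]$. Note that $|f_k|\le d_k(\rho)$. We use the factorization of $T$ in the following form.

\begin{prop}[{\cite[Proposition 3.1]{SRH}}]\label{prop:fact}
With $M_k(\varphi):=\sqrt{2\pi}\,|J_k(4g\sin\frac\varphi2)|$,
\[
\|\rho\|^2=\frac1{2\pi}\sum_{k\in\Z}\int_{-\pi}^\pi|f_k|^2\,d\varphi,\qquad
\|T\rho\|^2=\frac1{2\pi}\sum_{k\in\Z}\int_{-\pi}^\pi M_k^2|f_k|^2\,d\varphi .
\]
\end{prop}

Let $I_{k,\eps}:=\{\varphi\in[-\pi,\pi]:M_k(\varphi)\le\eps\}$, so that $I_{-k,\eps}=I_{k,\eps}$. Let $Q_\eps$ be the orthogonal projection in $\X$ that multiplies each $f_k$ by the indicator function of $I_{k,\eps}$. Then
\begin{equation}\label{eq:Q}
\|TQ_\eps h\|\le\eps\|h\|,\qquad\|(I-Q_\eps)h\|\le\eps^{-1}\|Th\|\qquad\text{for all }h\in\X .
\end{equation}
The next lemma is a version of \cite[Lemma 4.7]{SRH} that is two-sided and uniform in $k$ and $\eps$. The standard facts on Bessel functions used in its proof can be found in \cite{Watson}.

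\begin{lemma}[sublevel sets]\label{le:sub}
There exist $c_0\in(0,1]$ and $C$, depending only on $g$, such that for all $\eps>0$:
\begin{enumerate}
\item $[-c_0w_k(\eps),c_0w_k(\eps)]\subset I_{k,\eps}$ for $k\ge1$;
\item $|I_{k,\eps}|\le Cw_k(\eps)$ for $k\ge2$;
\item $|I_{0,\eps}|+|I_{1,\eps}|\le Cw_2(\eps)$, and $w_2$ may be replaced by $w_1$ if $J_0(4g)J_1(4g)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $|J_k(x)|\le|x/2|^k/k!$ and $k!\ge(k/e)^k$ we get $M_k(\varphi)\le(\sqrt{2\pi}\,eg|\varphi|/k)^k$. This gives part 1.

Let $k\ge\max(2,8g^2)$ and $|x|\le4g$. The power series of $J_k(x)$ alternates, and each term is at most half of the preceding one in modulus. Hence $|J_k(x)|\ge\frac12|x/2|^k/k!$ and $M_k(\varphi)\ge(2g|\varphi|/(\pi k))^k$. It follows that $|I_{k,\eps}|\le\min(2\pi,\pi k\eps^{1/k}/g)$.

For each of the finitely many remaining $k\ge0$, the analytic function $J_k(4g\sin\frac\varphi2)$ has finitely many zeros in $[-\pi,\pi]$. It vanishes to order $k$ at $0$. Its zeros with $0<|\varphi|<\pi$ are simple, because the nonzero zeros of $J_k$ are simple. It vanishes at $\pm\pi$ exactly if $J_k(4g)=0$, and then to order $2$. If all zeros have order at most $q\geq 1$, then $|I_{k,\eps}|\le C\min(1,\eps^{1/q})$. This completes parts 2 and 3.
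\end{proof}

To move a matrix into the range of $Q_\eps$ without losing semidefiniteness, we average its translates. For $0<r\le1$ the Fourier coefficients
\[
F_n:=\frac r{2\pi}\Bigl(\frac{\sin(nr/2)}{nr/2}\Bigr)^2
\]
of the hat function $(1-|\varphi|/r)_+$ are nonnegative and satisfy $\sum F_n=1$ and $\sum F_n^2=r/(3\pi)$. The operator
\[
(\A_r\rho)_{m,n}:=\sum_{l\in\Z}F_l\,\rho_{m-l,n-l}
\]
preserves semidefiniteness and the trace, does not increase any $d_k$, and multiplies each $f_k$ by the hat function. Dropping the cross terms shows that
\begin{equation}\label{eq:avg}
\|\A_r\rho\|^2\ge\frac r{3\pi}\|\rho\|^2\qquad\text{if $\rho$ has nonnegative entries.}
\end{equation}

A set $S\subset\Z$ is a \emph{Sidon set} if the sums $s+s'$ with $s\le s'$ in $S$ are distinct. Its positive differences are then distinct as well. By a theorem of Erd\H os and Tur\'an \cite{ET}, any $N\ge1$ consecutive integers contain a Sidon set with at least $c\sqrt N$ elements, where $c$ is absolute.

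\begin{lemma}[building blocks]\label{le:block}
For all $\eps>0$ and $n\ge1$ there exist $\sigma_n^+,\sigma_n^-\ge0$ such that:
\begin{enumerate}
\item $\tr\sigma_n^+=\tr\sigma_n^-\le2\sqrt n$;
\item $d_k(\sigma_n^\pm)\le4$ for $1\le k\le n$, and $d_k(\sigma_n^\pm)=0$ for $k>n$;
\item $h_n:=\sigma_n^+-\sigma_n^-$ has nonnegative entries, $Q_\eps h_n=h_n$, and $\|h_n\|^2\ge c\sum_{k=1}^nw_k(\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $\log w_k=\min(0,\log k+k^{-1}\log\eps)$ is nondecreasing and concave. Let $\Delta$ be the number of $k\in\{1,\dots,n\}$ with $w_k\ge w_n/2$. If $\Delta<n$, then $w_{n-\Delta}<w_n/2$, and concavity gives $w_{k-\Delta}\le w_k/2$ for $\Delta<k\le n$. So in any case $\sum_{k\le n}w_k\le2\Delta w_n$.

Choose a Sidon set $S\subset[0,\Delta/2)$ with $c\sqrt\Delta\le|S|\le\sqrt\Delta$, and put $S':=n-S$. Both sets lie in $[0,n]$, and $S'-S\subset(n-\Delta,n]$. In particular, they are disjoint. Let $u,v$ be their indicator vectors and set
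\[
\sigma_n^\pm:=\A_r\bigl((u\pm v)(u\pm v)^*\bigr),\qquad r:=c_0w_n/2 .
\]
Both traces equal $2|S|$. A positive integer occurs as a difference at most once within $S$, once within $S'$, and twice between $S'$ and $S$. This proves parts 1 and 2.

The matrix $h_n=2\A_r(uv^*+vu^*)$ is supported on the diagonals with $n-\Delta<|k|\le n$, for which $r\le c_0w_{|k|}$. Hence $Q_\eps h_n=h_n$ by Lemma \ref{le:sub}. Finally, \eqref{eq:avg} gives $\|h_n\|^2\ge8r|S|^2/(3\pi)\ge c\Delta w_n$.
\end{proof}

\begin{prop}[extremal pairs]\label{prop:lower}
Let $\K=\Da$, or let $\K=\Ha$ with $a\in\ell^2$. For every $\eps>0$ there exist $\rho^\pm\in\K$ of trace $1$ such that $h:=\rho^+-\rho^-$ satisfies
\[
Q_\eps h=h,\qquad\|h\|\ge c\,\kappa(\eps).
\]
If $\K=\Ha$ and $a\notin\ell^2$, then $\|h\|$ can be made arbitrarily large.
\end{prop}
\begin{proof}
Let $E_{m,n}$ denote the matrix units. We treat the exceptional case last.

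\emph{Hermitian matrices.} Take $\rho^-:=E_{0,0}$ and
\[
h:=\sum_{k=1}^na_k\,\A_{c_0w_k}(E_{k,0}+E_{0,k}).
\]
Then $\rho^-+h\in\Ha$, $Q_\eps h=h$, and $\|h\|^2=\frac{2c_0}{3\pi}\sum_{k\le n}a_k^2w_k$. It remains to choose $n$ large.

\emph{Density matrices.} Choose $b$ as in \eqref{eq:kplus} with $\kappa_b(\eps)\ge\frac12\kappa_a^+(\eps)$, and recall that $b_k\le k^{-1/2}$. For $i\ge1$ let $n_i$ be the number of $k$ with $b_k>2^{-i}$. For all $k\ge1$ we have
\[
\sum_{i:\,n_i\ge k}2^{-i}\le2b_k,\qquad\sum_{i:\,n_i\ge k}4^{-i}\ge\frac{b_k^2}4 .
\]
As $\sqrt n\le\sum_{k\le n}k^{-1/2}$, the first bound gives $\sum_i2^{-i}\sqrt{n_i}\le2\|b\|_*\le2$. With $\sigma_0^\pm:=0$, the two matrices $\frac18\sum_i2^{-i}\sigma_{n_i}^\pm$ are therefore semidefinite and have the same trace, which is at most $\frac12$. They also satisfy $d_k\le b_k\le a_k$ for $k\ge1$. Adding the same multiple of $E_{0,0}$ to both gives $\rho^\pm\in\Da$ with $Q_\eps h=h$. Since all $h_{n_i}$ have nonnegative entries,
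\[
\|h\|^2\ge\frac1{64}\sum_i4^{-i}\|h_{n_i}\|^2\ge c\sum_kw_k\sum_{i:\,n_i\ge k}4^{-i}\ge\frac c4\,\kappa_b(\eps)^2 .
\]

\emph{The exceptional case.} Let $k\in\{0,1\}$ satisfy $J_k(4g)=0$. Then $M_k(\varphi)\le C(\pi-|\varphi|)^2$. So for $r:=cw_2(\eps)$ with small $c$, the set $I_{k,\eps}$ contains all $\varphi$ with $\pi-|\varphi|\le r$. With $s:=\min(a_1,\frac12)$ put
\[
\rho^\pm:=\sum_nF_n\Bigl[\tfrac12(E_{n,n}+E_{n+k,n+k})\pm(-1)^ns\,(E_{n+k,n}+E_{n,n+k})\Bigr].
\]
Every summand is semidefinite, and $\sum(-1)^nF_n=0$, so $\rho^\pm\in\Da$. The difference $h$ is supported on the diagonals $\pm k$. The moduli of their Fourier series are multiples of the hat function translated by $\pi$. Hence $Q_\eps h=h$ and $\|h\|^2\ge cr$.
\end{proof}

\section{Variational source conditions}\label{sec:vsc}
\subsection{Basic theory}
The upper bounds will follow from an estimate of $\|Q_\eps\rho\|$. The reduction to such estimates is known; see Neubauer \cite{Neubauer} and Hohage and Weidling \cite[Theorem 3.1]{HW}. It is also the route taken in \cite{SRH}. We include a short proof of the version we need.

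\begin{lemma}\label{le:basic}
Let $\kappa$ satisfy \eqref{eq:growth}, and suppose that $\|Q_\eps\rho\|\le C_0\kappa(\eps)$ for all $\rho\in\K$ and $\eps>0$. Then $\omega(\delta,\K)\le(2C_0+1)\kappa(\eps_\delta)$. For $\rho^\dagger\in\K$ and both parameter choices in Theorem \ref{th:tikh} we have $\|\widehat\rho_\alpha-\rho^\dagger\|\le C\kappa(\eps_\delta)$, with $C$ depending only on $C_0$ and $\tau$.
\end{lemma}
\begin{proof}
Write $\eps=\eps_\delta$, so that $\kappa(\eps)=\delta/\eps$. The first claim follows from $\|h\|\le\|Q_\eps h\|+\|Th\|/\eps$.

For the second, we decompose $\rho^\dagger=Q_\eps\rho^\dagger+\sum_{i\ge0}(Q_{2^{i+1}\eps}-Q_{2^i\eps})\rho^\dagger$. By \eqref{eq:growth} and \eqref{eq:Q} we obtain the variational source condition
\begin{align}
|\langle\rho^\dagger,h\rangle|&\le\|Q_\eps\rho^\dagger\|\|h\|+\sum_{i\ge0}\|Q_{2^{i+1}\eps}\rho^\dagger\|\frac{\|Th\|}{2^i\eps}\notag\\
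&\le5C_0\kappa(\eps)\bigl(\|h\|+\|Th\|/\eps\bigr)\qquad\text{for all }h\in\X.\label{eq:vsc}
\end{align}
For $h=\widehat\rho_\alpha-\rho^\dagger$, minimality in \eqref{eq:tikh} gives
\[
\|h\|^2+\alpha^{-1}\bigl(\|T\widehat\rho_\alpha-\yobs\|^2-\delta^2\bigr)\le2|\langle\rho^\dagger,h\rangle| .
\]
Under the discrepancy principle the bracket is nonnegative and $\|Th\|/\eps\le(1+\tau)\kappa(\eps)$. Then \eqref{eq:vsc} yields $\|h\|\le C\kappa(\eps)$. For $\alpha=\eps^2$ we use that the bracket is at least $\frac12\|Th\|^2-2\delta^2$. So $z:=\|h\|+\|Th\|/\eps$ satisfies $z^2/3\le2\kappa(\eps)^2+10C_0\kappa(\eps)z$, and $z\le C\kappa(\eps)$.
\end{proof}

\subsection{An inequality for density matrices}
We say that a pair $(m,n)\in\Z^2$ has \emph{scale} $j$ if $2^j\le|m-n|<2^{j+1}$. Let $H_j(\rho)$ be the sum of $|\rho_{m,n}|^2$ over all pairs of scale $j$. For Hermitian $\rho$,
\begin{equation}\label{eq:Hj}
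H_j(\rho)\le2\sum_{2^j\le k<2^{j+1}}d_k(\rho)^2 .
\end{equation}
Equality can hold at all scales simultaneously. The following result shows that a density matrix cannot exhaust a bound of the form $H_j\le 2\lambda^2$ obtained in this way at more than about $1/\lambda$ scales.

\begin{prop}\label{prop:key}
Let $\rho$ be a density matrix and $\lambda>0$. Let $G$ be a set of positive integers such that
\[
d_k(\rho)\le\lambda2^{-j/2}\qquad\text{for all }j\in G\text{ and }2^{j-1}\le k<2^{j+2}.
\]
Then $\sum_{j\in G}H_j(\rho)\le C\lambda$ with an absolute constant $C$.
\end{prop}
\begin{proof}
As $\|\rho\|\le1$, we may assume $\lambda<1$. We may also assume that $G$ is finite and, after splitting it into residue classes, that its elements differ by at least $3$. Put $p_n:=\rho_{n,n}$, and write $X(P):=\sum_{(m,n)\in P}|\rho_{m,n}|^2$ for a set $P$ of pairs. Only pairs with scale in $G$ and $p_m,p_n>0$ have to be counted.

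For $j\in G$ let $Z_j:=\{(m,n):2^{j-1}\le|m-n|<2^{j+2}\}$. The hypothesis gives
\begin{equation}\label{eq:facts}
\sup_{Z_j}|\rho_{m,n}|\le\lambda2^{-j/2},\qquad\sum_{Z_j}|\rho_{m,n}|\le8\lambda2^{j/2},\qquad H_j(\rho)\le2\lambda^2 .
\end{equation}

\emph{Step 1: localization.} Let $\Gamma$ consist of the quantiles $\min\{n:\sum_{l\le n}p_l\ge i\lambda\}$ for the integers $1\le i<1/\lambda$. Then $1\le|\Gamma|\le1/\lambda$, and $\sum_{n\in I}p_n\le\lambda$ for each interval $I\subset\Z\setminus\Gamma$. Let $D(n):=\operatorname{dist}(n,\Gamma)$. At the cost of a factor $2$ we only consider pairs with $D(m)\le D(n)$. In what follows, $j$ denotes the scale of $(m,n)$.

If $D(n)\ge2^{j+1}$, then $m$ and $n$ lie in the same maximal interval of $\Z\setminus\Gamma$. Since $|\rho_{m,n}|^2\le p_mp_n$, all such pairs together contribute at most $\lambda$.

If $D(n)<2^{j-2}$, then two points of $\Gamma$ have distance between $2^{j-1}$ and $2^{j+2}$. Hence $\sum_{s<2^{j+2}}2^{1-j}s\ge1$, where $s$ runs over the gaps between consecutive points of $\Gamma$. For each gap $s$, the sum of $2^{1-j}s$ over all $j$ with $2^{j+2}>s$ is at most $16$. So this case occurs for at most $16/\lambda$ scales, which contribute at most $32\lambda$ by \eqref{eq:facts}.

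For the remaining pairs, $n$ lies in
\[
V_j:=\{n:2^{j-2}\le D(n)<2^{j+1}\}.
\]
The finite sets $V_j$, $j\in G$, are disjoint. So the numbers $\eta_j:=\lambda^{-1}\sum_{n\in V_j}p_n$ satisfy
\begin{equation}\label{eq:eta}
\sum_{j\in G}\eta_j\le1/\lambda .
\end{equation}
By \eqref{eq:facts} and \eqref{eq:eta}, the scales with $\eta_j>1$ contribute at most $2\lambda$. It remains to bound $X(P)$, where $P$ is the finite set of pairs $(m,n)$ with $p_m,p_n>0$ whose scale $j\in G$ satisfies $n\in V_j$ and $0<\eta_j\le1$.

\emph{Step 2: passing from pairs to triples.} Let $P'\subset P$, and suppose that $\eta_j\le\eta$ for all scales occurring in $P'$. For fixed $m$ put $x_n:=\rho_{n,m}$ if $(m,n)\in P'$, and $x_n:=0$ otherwise. Semidefiniteness gives
\[
\|x\|^2=(\rho x)_m\le\sqrt{p_m}\,\sqrt{x^*\rho x}.
\]
We sum over $m$ and use the Cauchy--Schwarz inequality and $\sum p_m=1$ to obtain
\[
X(P')^2\le\sum_{(m,n),(m,l)\in P'}|\rho_{m,n}||\rho_{n,l}||\rho_{m,l}| .
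\]
For fixed $m$, the terms in which both pairs have scale $j$ sum to at most
\[
\Bigl(\sum_{n\in V_j}|x_n|\sqrt{p_n}\Bigr)^2\le\lambda\eta_j\sum_{n\in V_j}|x_n|^2 .
\]
Therefore
\begin{equation}\label{eq:triple}
X(P')^2\le\lambda\eta X(P')+2Y(P'),
\end{equation}
where $Y(P')$ is the sum of the terms in which $(m,n)$ has some scale $i$ and $(m,l)$ has a scale $j>i$. In these terms $j\ge i+3$, and hence $(n,l)\in Z_j$.

\emph{Step 3: splitting by rank.} Enumerate the indices with $p_n>0$ in nonincreasing order of $p_n$, and let $\nu(n)\in\{1,2,\dots\}$ be the position of $n$. The set $P$ is covered by the following four subsets.

(a) Let $P_1$ consist of the pairs with $\nu(m),\nu(n)>2^{j/2}$. For $s>0$ let $p^*(s)$ be the value $p_n$ in position $\lceil s\rceil$, or $0$ if there is none. Then $p^*$ is nonincreasing with integral $1$. The intervals $(2^{j/2-1},2^{j/2}]$, $j\in G$, are disjoint, so $\sum_{j\in G}2^{j/2}p^*(2^{j/2})\le2$. On $P_1$ we have $|\rho_{m,n}|\le p^*(2^{j/2})$. Hence the second bound in \eqref{eq:facts} gives $X(P_1)\le16\lambda$.

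(b) Let $P_2$ consist of the pairs with $\nu(n)\le2^{j/2}$. Row $m$ contains at most $2^{j/2}$ such pairs of scale $j$. If the corresponding entries have $\ell^2$-norm $z_{m,j}$, then their $\ell^1$-norm is at most $2^{j/4}z_{m,j}$. Using $|\rho_{n,l}|\le\lambda2^{-j/2}$ we get
\[
Y(P_2)\le\lambda\sum_m\sum_{j\ge i+3}2^{-(j-i)/4}z_{m,i}z_{m,j}\le\lambda X(P_2)\sum_{s\ge3}2^{-s/4}\le4\lambda X(P_2).
\]
Now \eqref{eq:triple} with $\eta=1$ gives $X(P_2)\le9\lambda$.

(c) Let $P_3$ consist of the pairs with $\eta_j^22^{j/2}<\nu(m)\le2^{j/2}$. Those of scale $j$ in row $m$ contribute at most
\[
p_m\lambda\eta_j\le p_m\lambda\bigl(\nu(m)2^{-j/2}\bigr)^{1/2}.
\]
The last factor is at most $1$, and it decreases at least by the factor $2^{-3/4}$ from one scale in $G$ to the next. Summing over $j$ and $m$ gives $X(P_3)\le3\lambda$.

(d) Let $P_4$ consist of the pairs with $\nu(m)\le\eta_j^22^{j/2}$. For $\eta\in\{1,\frac12,\frac14,\dots\}$ let $P'$ be the part of $P_4$ with $\eta/2<\eta_j\le\eta$. By \eqref{eq:eta} it involves at most $2/(\eta\lambda)$ scales. As the sets $V_j$ are disjoint, all pairs of $P'$ in a column $n$ have the same scale $i$, and there are at most $\eta^22^{i/2}$ of them. So \eqref{eq:facts} gives
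\[
\sum_{m:\,(m,n)\in P'}|\rho_{m,n}|\le\eta^2\lambda\qquad\text{for all }n .
\]
In $Y(P')$ we bound $|\rho_{m,l}|$ by $\lambda2^{-j/2}$. We then sum over $m$, over $(n,l)\in Z_j$, and finally over $j$:
\[
Y(P')\le\frac2{\eta\lambda}\cdot8\lambda^2\cdot\eta^2\lambda=16\eta\lambda^2 .
\]
By \eqref{eq:triple}, $X(P')\le\lambda\eta+\lambda\sqrt{32\eta}\le7\lambda\sqrt\eta$. Summing over $\eta$ gives $X(P_4)\le24\lambda$, which completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{th:stab}, \ref{th:tikh}, and \ref{th:rates}}
We first record three consequences of \eqref{eq:kplus}. Rescaling $b$ shows that
\begin{equation}\label{eq:scale}
\kappa_b\le\max(1,\|b\|_*)\,\kappa_a^+\qquad\text{for all envelopes }b\le a .
\end{equation}
Next, the bound $b_k^2\le(\sqrt k\,a_k)(b_k/\sqrt k)$ gives, for every $n$,
\begin{equation}\label{eq:tail}
\kappa_a^+(\eps)^2\le\sum_{k\le n}a_k^2w_k(\eps)+\sup_{k>n}\sqrt k\,a_k .
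\end{equation}
Finally,
\begin{equation}\label{eq:nostab}
\limsup_{k\to\infty}\sqrt k\,a_k>0\quad\Longrightarrow\quad\inf_{\eps>0}\kappa_a^+(\eps)>0 .
\end{equation}
Indeed, suppose that $\sqrt n\,a_n\ge s$ for infinitely many $n$, where $0<s\le\frac12$. For such $n$ put $b_k:=s/\sqrt n$ for $k\le n$, and $b_k:=0$ otherwise. This envelope is admissible in \eqref{eq:kplus}, and $\kappa_b(\eps)\to s$ as $n\to\infty$.

\begin{prop}[spectral decay]\label{prop:upper}
Let $\K=\Da$, or let $\K=\Ha$ with $a\in\ell^2$. Then $\|Q_\eps\rho\|\le C\kappa(\eps)$ for all $\rho\in\K$ and $\eps>0$.
\end{prop}
\begin{proof}
The $k$-th diagonal contributes at most $d_k(\rho)^2|I_{k,\eps}|/(2\pi)$ to $\|Q_\eps\rho\|^2$. In the exceptional case the claim is therefore immediate from Lemma \ref{le:sub}. In all other cases that lemma and \eqref{eq:scale}, applied to $b=(a_1,a_2,0,\dots)$, give
\[
|I_{0,\eps}|+|I_{1,\eps}|\le C(a_1^2w_1+a_2^2w_2)\le C\kappa_a^+(\eps)^2 .
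\]
Together with $\kappa_a^+\le\kappa_a$ and part 2 of Lemma \ref{le:sub}, this proves the claim for $\Ha$.

Now let $\rho\in\Da$. By \eqref{eq:nostab} and $\|\rho\|\le1$ we may assume that $A:=\sup_k\sqrt k\,a_k$ is finite. Let $K$ be the least index with $w_K=1$, and define the integer $j_0$ by $4K\le2^{j_0}<8K$. Then
\begin{equation}\label{eq:split}
\|Q_\eps\rho\|^2\le C\kappa_a^+(\eps)^2+C\Sigma+\sum_{j\ge j_0}H_j(\rho),\qquad\Sigma:=\sum_{k=1}^{2^{j_0}}a_k^2w_k .
\end{equation}

\emph{The inner diagonals.} The quotient $w_k/k=\min(1/k,\eps^{1/k})$ is nondecreasing for $k<K$. It is at most $2/K$ for all $k$, and at least $1/(8K)$ for $K\le k\le2^{j_0}$. Hence
\begin{equation}\label{eq:almost}
\frac{w_k}k\le16\,\frac{w_{k'}}{k'}\qquad\text{for }k\le k'\le2^{j_0}.
\end{equation}
Let $n$ be the least index with $\sum_{k\le n}a_k^2w_k\ge\Sigma/2$. By \eqref{eq:almost},
\[
\Sigma\le2A^2\sum_{k\le n}\frac{w_k}k\le32A^2w_n,\qquad
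\sum_{n<k\le2^{j_0}}\frac1{kw_k}\le\frac{16n}{w_n}\sum_{k>n}\frac1{k^2}\le\frac{16}{w_n}.
\]
Put $b_k:=\min(a_k,a_n)$ for $k\le2^{j_0}$, and $b_k:=0$ otherwise. Then $\kappa_b(\eps)^2\ge\Sigma/2$ by the minimality of $n$. The Cauchy--Schwarz inequality gives
\[
\|b\|_*\le2\sqrt n\,a_n+(16\Sigma/w_n)^{1/2}\le25A .
\]
So \eqref{eq:scale} yields $\Sigma\le C\kappa_a^+(\eps)^2$.

\emph{The outer diagonals.} Put $\lambda:=32\kappa_a^+(\eps)^2$ and $u_j:=2^{j/2}a_{2^{j-1}}$ for $j\ge j_0$. We claim that for sequences $(x_j)_{j\ge j_0}$,
\begin{equation}\label{eq:claim}
0\le x_j\le u_j\ \text{ and }\ \sum x_j\le2\quad\Longrightarrow\quad\sum x_j^2\le\lambda .
\end{equation}
To see this, consider the envelope $b_k:=\sup\{2^{-j/2}x_j:j\ge j_0,\ 2^{j-1}\ge k\}\le a_k$. It satisfies $\|b\|_*\le\sqrt2\sum x_j\le2\sqrt2$. For $2^{j-2}<k\le2^{j-1}$ we have $w_k=1$ and $b_k\ge2^{-j/2}x_j$, so $\kappa_b(\eps)^2\ge\frac14\sum x_j^2$. Now \eqref{eq:claim} follows from \eqref{eq:scale}.

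As $\|\rho\|\le1$, we may assume $\lambda<1$. Then \eqref{eq:claim} shows that $u_j<1$ for all $j$. Let $B:=\{j\ge j_0:u_j>\lambda\}$. If $\sum_{j\in B}u_j>2$, then some partial sum would lie in $(1,2]$. The corresponding sum of squares would exceed $\lambda$, contradicting \eqref{eq:claim}. So $\sum_{j\in B}u_j\le2$, and \eqref{eq:Hj} and \eqref{eq:claim} give
\[
\sum_{j\in B}H_j(\rho)\le2\sum_{j\in B}u_j^2\le2\lambda .
\]
For every other $j\ge j_0$ we have $d_k(\rho)\le a_{2^{j-1}}\le\lambda2^{-j/2}$ whenever $k\ge2^{j-1}$. By Proposition \ref{prop:key} these scales contribute at most $C\lambda$. Hence all terms in \eqref{eq:split} are bounded by $C\kappa_a^+(\eps)^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:stab} and \ref{th:tikh}]
All upper bounds by $C\Phi$ follow from Proposition \ref{prop:upper} and Lemma \ref{le:basic}.

For the lower bounds we apply Proposition \ref{prop:lower} with $\eps=\eps_\delta$. Since $\K$ is convex, we can move $\rho^+$ towards $\rho^-$ until $\|h\|=c\kappa(\eps_\delta)$, where $c\le1$. Then $\|Th\|\le\eps_\delta\|h\|\le\delta$ by \eqref{eq:Q}, so $\omega(\delta,\K)\ge c\Phi(\delta,\K)$. Both matrices are compatible with the data $\yobs=T\rho^+$, so every method has error at least $\|h\|/2$ for one of them. If $a\notin\ell^2$, the same argument gives $\omega(\delta,\Ha)\ge\delta/\eps$ for every $\eps>0$.

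The remaining claims are clear in the exceptional case, so we exclude it. As $\delta\to0$ we have $\eps_\delta\to0$. If $a\in\ell^2$, then $\kappa_a(\eps_\delta)\to0$ by dominated convergence. By \eqref{eq:tail} and \eqref{eq:nostab}, $\kappa_a^+(\eps_\delta)\to0$ if and only if $\sqrt k\,a_k\to0$. Finally, let $\|a\|_*<\infty$. Then $\kappa_a\asymp\kappa_a^+$ by \eqref{eq:scale}, so Lemma \ref{le:basic} applies to $\Ha$ with the function $\kappa_a^+$. This gives $\omega(\delta,\Ha)\le C\Phi(\delta,\Da)$, and part 3 follows because $\Da\subset\Ha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rates}]
We evaluate \eqref{eq:Phi}. Write $\eps=\eps_\delta$ and $\Lambda:=\log(1/\eps)$. Since $c\sqrt\eps\le\kappa(\eps)\le C$ for small $\eps$, we have $\Lambda\asymp L$. In parts 1--3, and in part 4 with $t>1$, we have $\|a\|_*<\infty$ and hence $\kappa_a^+\asymp\kappa_a$.

1. Here $\kappa(\eps)\asymp\eps^{1/(2k_0)}$, or $\kappa(\eps)\asymp\eps^{1/4}$ in the exceptional case. The claim follows from $\eps\kappa(\eps)=\delta$.

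2. With $x:=\sqrt{\Lambda/(2\beta)}$ we have
\[
e^{-2\beta k}\,k\eps^{1/k}=e^{-4\beta x}\,z_k,\qquad z_k:=k\,e^{-2\beta(k-x)^2/k}.
\]
For $k\le2x$ we have $z_k\le2xe^{-\beta(k-x)^2/x}$, and for $k>2x$ we have $z_k\le ke^{-\beta k/2}$. Hence $\sum z_k\le Cx^{3/2}$. On the other hand, if $x$ is large and $|k-x|\le\sqrt x$, then $z_k\ge cx$ and $w_k=k\eps^{1/k}$. Therefore
\[
\kappa(\eps)\asymp x^{3/4}e^{-2\beta x}\asymp\Lambda^{3/8}e^{-\sqrt{2\beta\Lambda}} .
\]
Now $\eps\kappa(\eps)=\delta$ gives $L=\Lambda+O(\sqrt\Lambda)$. So $\sqrt\Lambda=\sqrt L+O(1)$, and the claim follows.

3. The least index $K$ with $w_K=1$ satisfies $(K-1)\log(K-1)<\Lambda\le K\log K$, so $K\asymp L/\log L$. For fixed $R>2$ and $k\le(K-1)/R$ we have $w_k\le k(K-1)^{-R}$. Hence
\begin{equation}\label{eq:negl}
\sum_{k\le(K-1)/R}a_k^2w_k=O(K^{2-R}),
\end{equation}
and consequently
\begin{equation}\label{eq:sandwich}
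\sum_{k\ge K}a_k^2\le\kappa_a(\eps)^2\le O(K^{2-R})+\sum_{k>(K-1)/R}a_k^2 .
\end{equation}
The choice $R=2+4\mu$ gives $\kappa_a(\eps)^2\asymp K^{-4\mu}$.

4. We have $a\in\ell^2$ exactly if $t>\frac12$. In this case \eqref{eq:sandwich} with $R=3$ gives $\kappa_a(\eps)^2\asymp(\log K)^{1-2t}$. It remains to evaluate $\kappa_a^+$ for $t\le1$. By \eqref{eq:tail} and \eqref{eq:negl}, $\kappa_a^+(\eps)^2\le C(\log K)^{-t}$. Conversely, put $b_k:=\min(a_k,a_K)$ for $k\le K'$, and $b_k:=0$ otherwise, where $K':=K\exp((\log K)^t)\le K^2$. For $K\le k\le K'$ we have $b_k\asymp k^{-1/2}(\log K)^{-t}$, and $\sum_{K\le k\le K'}k^{-1}\asymp(\log K)^t$. Thus $\|b\|_*\le C$ and $\kappa_b(\eps)^2\ge c(\log K)^{-t}$, and \eqref{eq:scale} gives the matching lower bound. Since $\log K\asymp\log L$, the proof is complete.
\end{proof}

\section{Conclusions}
For every monotone bound on the diagonal sums we have determined the optimal order of stability and of convergence for the SQUIRRELS problem, with and without semidefiniteness. Tikhonov regularization with the discrepancy principle attains this order without knowledge of the bound. Under the three conditions studied in \cite{SRH}, semidefiniteness affects only the constants. Near the critical decay $k^{-1/2}$ it changes the order. This gain comes from the semidefiniteness of the true solution and need not be enforced in the algorithm, since Theorem \ref{th:tikh} allows $\mathcal C=\X$.

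These are worst-case results for deterministic noise and the Hilbert--Schmidt norm. They do not exclude a larger benefit of the constraint for individual states, such as states of low rank or with a narrow energy spectrum. Optimal rates for such states, and for Poisson data, are not addressed here.

\end{document}
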